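# Ortho-Radial Graph Drawing in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ortho-radial drawing places a plane graph on a grid of concentric circles and spokes. Barth, Niedermann, Rutter, and Wolf described such drawings by their angles and showed that this description, an *ortho-radial representation*, can be realized if and only if it has no strictly monotone cycle. Their algorithms for testing this condition and for producing a drawing take quadratic time. Chang improved the bound to $O(n\log n)$ for a prescribed reference edge and to $O(n\log^2 n)$ otherwise.

We solve both tasks in optimal $O(n)$ time, with or without a prescribed reference edge. Our test finds all admissible reference edges at once and certifies the failure of the others by strictly monotone cycles. Our drawings use $O(n)$ circles and $O(n)$ spokes. We also show that choosing the angles is intractable. Even for a fixed embedding, it is NP-complete to decide whether a drawing without bends exists, and it is NP-hard to distinguish zero bends from $n^{1-\varepsilon}$ bends.

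## 1 Introduction

Most algorithms for orthogonal graph drawing follow the topology-shape-metrics framework of Tamassia [12]. One first fixes an embedding, then the angles and bends, and finally the coordinates. The shape step is a minimum-cost flow problem, and the metrics step takes linear time.

Ortho-radial drawings replace the orthogonal grid by concentric circles and spokes, or equivalently by a grid on a standing cylinder. They are a natural style for transit maps with ring lines. Here locally consistent angles need not be realizable, because they may force a cycle around the center to descend without ever ascending. After results on special graph classes [8, 9], Barth et al. [1] proved that such *strictly monotone cycles* are the only obstruction. The condition is formulated relative to a *reference edge* on the outer face. For a given reference edge, they test it and construct a drawing in $O(n^2)$ time [1, 11].

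The best previous bounds are due to Chang [3]. He needs $O(n\log n)$ time for a given reference edge, and $O(n\log^2 n)$ time if one has to be found, which he does by binary search. Linear-time algorithms are known for the related problem of rectangular duals on the cylinder [2], where all faces are rectangles from the outset.

Less is known about the shape step. Niedermann and Rutter [10] gave an integer linear program and asked whether bends can be minimized efficiently for a fixed embedding. The preprint of [1] states that this is NP-hard, by transferring a reduction of Garrido and Márquez [7] for grids on surfaces to the sphere. That reduction was developed for non-planar surfaces, and the later paper [3] lists the question as open.

**Contribution and Outline.** We show that the whole metrics step takes linear time, as it does in the plane. We also give a direct hardness proof for the shape step that does not rely on [7].

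Sections 2–4 introduce the notation, state the results, and provide tools for computing labels. In Section 5 we test validity by two searches in the dual graph. They are bottleneck searches in the spirit of Edmonds and Fulkerson [5], implemented with buckets as in Dial [4].

Section 6 contains the drawing algorithm. We take from Chang [3] the idea of sweeping over the horizontal segments from the outside inwards while adding vertical edges. Rectangulation, and the rerouting of a cycle around a face, come from [1]. The new ingredient is a rule that rectangulates an entire face at the moment the sweep first touches it. The rule inspects only that face and never creates a strictly monotone cycle, so neither validity tests nor search trees are needed. Section 7 treats bend minimization, and Section 8 lists open questions.

## 2 Preliminaries

Let $G$ be a connected plane graph with $n$ vertices and maximum degree at most four. Two of its faces are designated as the *outer face* $f_o$ and the *central face* $f_c$. All other faces are *regular*. If $f_o=f_c$, the drawing problem is the classical orthogonal one [1, 12], so we assume $f_o\neq f_c$.

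A *dart* is an edge together with a direction, and $\bar d$ is the reverse of the dart $d$. Facial walks have their face on the right. We write $f[c,d]$ for the part of the facial walk of $f$ from the dart $c$ to the dart $d$. Cycles are simple. A cycle is *essential* if it separates $f_o$ from $f_c$. We direct essential cycles so that $f_c$ is on the right, and we call the open region on this side the *interior*.

**Lemma 1.** *Let $X$ be a set of faces that is connected in the dual graph and contains $f_o$ but not $f_c$. In linear time we can find an essential cycle $\partial X$ that has $X$ in its exterior, and each of whose darts has a face of $X$ on its left.*

*Proof.* Remove $X$ from the dual graph and let $Y$ be the component containing $f_c$. Every other component is adjacent to $X$, so the complement of $Y$ is connected. Hence the edges leaving $Y$ form a minimal cut of the dual graph, which is a cycle of $G$. ∎

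We call $C_o=\partial\{f_o\}$ the *outer cycle*. Its interior contains the interior of every essential cycle. In particular, a dart of an essential cycle that has $f_o$ on its left lies on $C_o$.

## 3 Ortho-Radial Drawings and Representations

In an *ortho-radial drawing*, edges run along the circles and spokes without crossings. The face $f_o$ is unbounded, and $f_c$ contains the center. Bends can be modeled by subdivision vertices, so drawings are bend-free except in Section 7.

### 3.1 Rotations and Labels

Assign a positive multiple of $90^\circ$ to each corner of $G$. The *turn* between two consecutive darts of a walk is $1$, $0$, $-1$, or $-2$ if the total angle on their right is $90^\circ$, $180^\circ$, $270^\circ$, or $360^\circ$, respectively. The *rotation* $\operatorname{rot}$ of a walk is the sum of its turns.

The assignment is an *ortho-radial representation* $\Gamma$ if

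- the angles at each vertex sum to $360^\circ$, and
- each regular face has rotation $4$, while $f_o$ and $f_c$ have rotation $0$.

Subdividing an edge always means inserting a vertex with two $180^\circ$ angles. We use this freely to speak of midpoints of edges.

A *reference edge* is a dart $e^\star$ of $C_o$. To measure rotations, we attach an auxiliary leaf $o$, the *root*, at right angles to the left side of the midpoint of $e^\star$. The *value* of a simple path $P$ starting at $o$ is $1+\operatorname{rot}(P)$.

Let $d$ be a dart of an essential cycle $C$. An *access path* for $d$ is a simple path from $o$ to the midpoint of $d$ that avoids the interior of $C$. The *label* $\ell_C(d)$ is the value of an access path if that path arrives along $d$. It is the value minus $2$ if the path arrives along $\bar d$. This is the labeling of [1], since the root merely turns their reference paths into paths with a common first edge. Consecutive labels on $C$ differ by the turn between the two darts.

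An essential cycle is

- *horizontal* if all its labels are $0$,
- *decreasing* if they are all non-negative and not all $0$, and
- *increasing* if they are all non-positive and not all $0$.

Decreasing and increasing cycles are *strictly monotone*. The representation is *valid* for $e^\star$ if it has no strictly monotone cycle.

### 3.2 Drawable Ortho-Radial Representations

A drawing of $\Gamma$ *respects* $e^\star$ if $e^\star$ runs clockwise and some edge of $C_o$ at maximum distance from the center has label $0$. In the terminology of [1], $e^\star$ is then an outlying edge. Every drawing respects some reference edge, namely an outermost edge of $C_o$.

We use the following results of Barth et al. [1], numbered as in their preprint.

- **(F1)** (Lemma 1.) Essential cycles have rotation $0$. All other cycles have rotation $\pm4$, and $+4$ when directed with $f_o$ on the left.
- **(F2)** (Lemma 3, Corollary 1.) Labels do not depend on the access path. Moreover, the darts have *directions* in $\mathbb Z_4$ such that $e^\star$ has direction $0$, reversal adds $2$, and each turn adds its value.
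- **(F3)** (Proposition 1.) A strictly monotone cycle shares no vertex with a horizontal cycle.
- **(F4)** (Necessity in their characterization.) If $\Gamma$ has a drawing that respects $e^\star$, then it is valid for $e^\star$.

Darts of direction $0,1,2,3$ point *right*, *down*, *left*, and *up*, where down means towards the center. Right and left darts are *horizontal*, and the others are *vertical*. By (F2), adding vertices and edges to a representation does not change the labels of existing cycles.

Our main results are the following.

**Theorem 1.** *Given an ortho-radial representation, we can determine in $O(n)$ time all reference edges for which it is valid. In the same time we obtain two essential cycles such that, for every other reference edge, at least one of them is strictly monotone.*

**Theorem 2.** *Given an ortho-radial representation that is valid for $e^\star$, we can construct in $O(n)$ time a drawing that respects $e^\star$ and uses a grid of $O(n)$ circles and $O(n)$ equally spaced spokes.*

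Together with (F4), the two theorems decide in linear time whether a representation has any drawing, and they produce one if it does. Our proof of Theorem 2 does not use the converse of (F4), so it also gives a new proof of that direction.

**Theorem 3.** *Given $G$ with its embedding and the faces $f_o$ and $f_c$, it is NP-complete to decide whether $G$ has an ortho-radial drawing without bends. For every $\varepsilon>0$, it is NP-hard to distinguish such instances from those that need at least $n^{1-\varepsilon}$ bends.*

## 4 Properties of Labelings

The first lemma describes how labels depend on the reference edge; compare [1, Lemma 5] and [3].

**Lemma 2.** *Making a dart $e$ of $C_o$ the reference edge subtracts $\ell_{C_o}(e)$ from all labels.*

*Proof.* For the labels of $C_o$ this holds because $\operatorname{rot}(C_o)=0$. Let $d$ be a dart of an essential cycle $C$. If $d$ lies on $C_o$, then walking along $C_o$ gives an access path, so $\ell_C(d)=\ell_{C_o}(d)$.

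Otherwise, take an access path and let $v$ be its last vertex on $C_o$. Replace the part before $v$ by a path that follows $C_o$. This shows that $\ell_C(d)$ is the $C_o$-label of the dart entering $v$, plus a number that does not depend on the reference edge. ∎

The second lemma allows access paths to cross faces.

**Lemma 3.** *Let $c$ and $d$ be darts of distinct edges on the facial walk of a regular face $g$, and let $r=\operatorname{rot}(g[c,d])$. Join their midpoints by a new path $Q$ inside $g$ that is perpendicular to both edges and has rotation $r-2$. The result is an ortho-radial representation. A path that has value $x+1$ on the first edge of $Q$, follows $Q$, and turns left onto $\bar d$ ends with value $x+r-2$.*

*Proof.* The two new faces have total rotation $\operatorname{rot}(g)+4=8$. One of them has rotation $r+1-(r-2)+1=4$, and hence so does the other. The final value is $(x+1)+(r-2)-1$. ∎

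## 5 Validity Testing

Fix an arbitrary reference edge and define
$$\alpha=\max_C\,\min_{d\in C}\ell_C(d),\qquad \beta=\min_C\,\max_{d\in C}\ell_C(d),$$
where $C$ ranges over all essential cycles. The label of a dart depends on the cycle, so this is not an ordinary bottleneck problem with fixed weights. However, a search from the outer face sees the correct labels of every cycle that it has not yet crossed.

The search maintains a set $X$ of faces, a queue of darts with integer keys, and a threshold $t$. Initially $X=\{f_o\}$, the queue contains the darts $d$ of $C_o$ with keys $\ell_{C_o}(d)$, and $t$ is the smallest key. We repeat the following steps.

1. While no queued dart has key at most $t$, increase $t$ by one.
2. Remove a dart $c$ with key at most $t$, and let $g$ be the face on its right. If $g=f_c$, stop. If $g\in X$, return to Step 1.
3. Add $g$ to $X$ and call $c$ its *entry dart*. For every other dart $d$ on the facial walk of $g$, insert $\bar d$ with
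$$\operatorname{key}(\bar d)=\operatorname{key}(c)+\operatorname{rot}(g[c,d])-2 .$$

**Lemma 4.** *Let $C$ be an essential cycle. As long as no entry dart lies on an edge of $C$, the set $X$ is exterior to $C$, and every dart $d$ of $C$ that has a key satisfies $\operatorname{key}(d)=\ell_C(d)$.*

*Proof.* The entry darts connect all faces of $X$ to $f_o$ without crossing $C$, so $X$ is exterior to $C$. If $d$ has $f_o$ on its left, it lies on $C_o$ and the claim is clear.

Otherwise, let $f_o,g_1,\dots,g_k$ be the sequence of faces by which the search reached the face $g_k$ on the left of $d$. Let $c_i$ be the entry dart of $g_i$. Walk from $o$ along $C_o$ to the midpoint of $c_1$ and turn right. Cross $g_1,\dots,g_k$ along paths given by Lemma 3, passing straight through the midpoints of $c_2,\dots,c_k$. Finally, turn left onto $d$.

By induction, this path enters $g_i$ with value $\operatorname{key}(c_i)+1$, and it ends with value $\operatorname{key}(d)$. It is simple and avoids the interior of $C$, so it is an access path. ∎

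**Lemma 5.** *The numbers $\alpha$ and $\beta$, and cycles attaining them, can be computed in $O(n)$ time.*

*Proof.* Before every execution of Step 1 or 2, all darts of $\partial X$ are in the queue. Indeed, each has received a key, and removing it would have added the face on its right to $X$ or stopped the search. Hence the search eventually stops at $f_c$. Let $t^*$ be the final threshold.

Consider the moment at which $t$ takes the value $t^*$. All queued keys are then at least $t^*$. No entry dart lies on $\partial X$, so by Lemma 4 all labels of $\partial X$ are at least $t^*$. Thus $\alpha\ge t^*$.

Conversely, let $C$ be any essential cycle. Consider the first removed dart whose right face is interior to $C$. It is a dart of $C$, and by Lemma 4 its label equals its key, which is at most $t^*$. Thus $\alpha\le t^*$, and the cycle $\partial X$ above attains $\alpha$.

Each face is scanned once. A key is a sum of contributions from distinct faces, each bounded by a constant times the size of the face, so all keys have absolute value $O(n)$. We keep the darts with key at most $t$ in one list and the others in an array of buckets indexed by key. The search then takes $O(n)$ time. To recover the cycle, we record the order in which faces enter $X$, and the size of $X$ whenever $t$ changes.

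For $\beta$, we use the same keys and reverse all comparisons, so that the threshold decreases. ∎

**Proof of Theorem 1.** Call a cycle *straight* if all its turns are $0$. Straight cycles are essential by (F1). They are pairwise edge-disjoint, and we find them in linear time by following straight continuations of edges.

In each straight cycle, replace one edge other than the reference edge by a path of five edges with turns $-1,1,1,-1$. This gives a representation $\hat\Gamma$, in which each essential cycle $C$ has a counterpart $\hat C$. A replaced dart with label $m$ contributes the labels $m-1$, $m$, and $m+1$ to $\hat C$. All other labels are unchanged. We compute the numbers $\hat\alpha$ and $\hat\beta$ of $\hat\Gamma$ by Lemma 5.

Let $e$ be a dart of $C_o$, and let $k=\ell_{C_o}(e)$. We claim that
$$\Gamma\text{ is valid for }e\iff \hat\alpha<k<\hat\beta .$$

Suppose that $k\le\hat\alpha$, and let $\hat C$ attain $\hat\alpha$. All labels of $C$ are at least $k$. They are not all equal to $k$, since otherwise $C$ would be straight and $\hat C$ would have the label $k-1$. By Lemma 2, $C$ is decreasing for $e$. Likewise, if $k\ge\hat\beta$, the cycle attaining $\hat\beta$ yields an increasing cycle for $e$.

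Now suppose that $\hat\alpha<k<\hat\beta$. Then every $\hat C$ has a label below $k$ and a label above $k$. Hence a cycle without replaced edges is not strictly monotone for $e$. A straight cycle with label $m$ must satisfy $m-1<k<m+1$, so it is horizontal for $e$. A cycle with a replaced edge therefore meets a horizontal cycle, and it is not strictly monotone by (F3).

This proves the claim. One scan of $C_o$ lists all valid reference edges. ∎

## 6 Efficient Rectangulation Procedure

Let $\Gamma$ be valid for $e^\star$. A regular face is a *rectangle* if it has no negative turn, and hence exactly four right turns. We add vertical edges until all regular faces are rectangles, and then assign coordinates.

### 6.1 Rectangulation Procedure

**Preprocessing.** We begin with normalizations similar to those in [1, 11].

- We make every leaf of $G$ a corner of a new rectangular face bounded by a 4-cycle.
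- We make the root a vertex of a straight triangle $K_o$ that surrounds $G$, with the root edge leaving $K_o$ inwards at right angles. An edge of $K_o$ becomes the reference edge. Its root is used only for measuring and is not part of the graph.
- We consider the essential cycle on the boundary of $f_c$, which exists by Lemma 1 with the roles of $f_o$ and $f_c$ exchanged. It is not strictly monotone, so it has a dart with label $0$. From the midpoint of this dart, we add a downward edge to a straight triangle $K_c$ that bounds the new central face.

The old faces $f_o$ and $f_c$ are now regular and have rotation $4$. Old labels are unchanged. The only new essential cycles are $K_o$ and $K_c$, and both are horizontal. Thus the representation is still valid, and it has no leaves.

**Segments.** A *segment* is a connected component of the spanning subgraph formed by the horizontal edges. It is a path, possibly a single vertex, or a cycle. A vertical edge is *incoming* for the segment of its lower end. A dart on the facial walk of $f$ is a *ceiling* of $f$ if it points right, and a *floor* of $f$ if it points left.

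**Treating a face.** Let $c$ be a ceiling of a regular face $f$. Write the facial walk as $d_0=c,d_1,\dots,d_m=c$, and call $\operatorname{rot}(d_0\dots d_i)$ the *level* of $d_i$. The levels start at $0$, end at $4$, and change by at most one per step. They are congruent to the directions modulo $4$. When a dart is subdivided, its pieces inherit its level.

A *reflex corner* is a corner with turn $-1$. It lies between a horizontal and a vertical dart. Its *level* $h$ is the level of the horizontal dart, so $h$ is even. We assign a *target* to each reflex corner.

| Type of corner | Level | Target |
|---|---|---|
| low | $h\le0$ | the first later dart of level $h+2$ |
| middle | $h=2$ | the ceiling $c$ |
| high | $h\ge4$ | the last earlier dart of level $h-2$ |

The targets exist because the levels pass from $0$ to $4$ in unit steps. The *chord* of a reflex corner is a new edge that prolongs the vertical edge at the corner and ends at right angles at a new vertex on the target.

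To *treat $f$ from $c$*, we insert the chords of the low corners from last to first, then those of the high corners from first to last, and finally those of the middle corners from first to last. The part of $f$ containing the first piece of $c$ is the *main face*. Each chord is inserted into the main face and *cuts off* another face from it.

**The sweep.** The sweep marks segments as *finished*, one per round. An unfinished segment is *ready* if it has at least one incoming edge and all its incoming edges come from finished segments.

The first round finishes $K_o$, and each later round finishes an arbitrary ready segment. After finishing a segment $S$, we consider each ceiling $c$ on $S$. If its face is regular and untreated, we treat it from $c$. The faces created by a treatment count as treated. The sweep stops when no segment is ready.

**Proposition 1.** *The sweep runs in $O(n)$ time and maintains the following invariants.*

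- **(I1)** *The representation is valid.*
- **(I2)** *Every finished segment other than $K_o$ has an incoming edge, and all incoming edges of a finished segment come from segments that were finished earlier.*

*When it stops, all segments are finished and all regular faces are rectangles.*

### 6.2 Proof of Proposition 1

We first analyze the treatment of a single face.

**Lemma 6.** *The chords can be inserted in the stated order, in total time linear in the size of $f$. Each insertion yields an ortho-radial representation and preserves the levels of the darts that remain on the main face. Moreover, the following hold.*

1. *The chord of a low corner has level at most $1$ on the new main face. The darts that it cuts off have level at most $1$, except for a piece of the target, which has level at most $2$.*
2. *The chord of a high corner has level at least $3$ on the new main face. The darts that it cuts off have level at least $3$, except for a piece of the target, which has level at least $2$.*
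3. *The lower end of every chord lies on a floor of $f$.*
4. *In the end, all parts of $f$ are rectangles.*

*Proof.* The *span* of a low or high corner is the part of the facial walk strictly between the corner and its target.

Consider a low corner of level $h$. All darts in its span have level at most $h+1$, and the target is entered by a right turn. Any reflex corner in the span is therefore low and has level at most $h$, so its target comes no later. Hence the spans of low corners are nested or disjoint. Symmetrically, the span of a high corner of level $h$ has levels at least $h-1$ and contains only high corners, and these spans are nested or disjoint as well.

Low spans have levels at most $1$, and high spans have levels at least $3$, so they are disjoint. A low and a high corner may share a target of level $2$. In that case the low chord cuts off an initial piece of it and the high chord a final piece. Our order handles inner spans first. Thus, when a chord is inserted, its corner and a piece of its target are still on the main face. After the low and high chords, only middle corners remain, and their target is on the main face by definition.

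For a low corner, the dart before the corner has level $h$ or $h+1$. The new main face continues from it along the chord at level $h+1$ and turns right onto the target. For a middle or high corner, the new main face turns right from the target onto the chord, which gets level $h-1$. It then continues with the dart after the corner, which has level $h-1$ or $h$.

In both cases the remaining darts keep their levels, so the main face has rotation $4$. The two new faces have total rotation $8$, so the cut-off face also has rotation $4$. Claims 1 and 2 follow.

A chord connects horizontal darts whose levels differ by two. One is a ceiling and the other a floor, and the chord points down from the ceiling. This gives Claim 3. Each chord splits its reflex angle into $90^\circ$ and $180^\circ$ and creates no reflex corner, which gives Claim 4.

Finally, we find all targets by scanning the facial walk once in each direction, storing in an array the most recent dart of every level. ∎

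The next three lemmas concern the finished part of the graph. They assume only (I2).

A simple path from the root is *descending* if none of its darts points up. Its value starts at $1$, changes in unit steps, and is never congruent to $3$ modulo $4$. Hence the value is $0$, $1$, or $2$, according to whether the last dart points right, down, or left. By (I2), every point of a finished segment $S$ is reached by a descending path that visits only earlier finished segments before it enters $S$.

**Lemma 7.** *Let $S$ be the earliest finished segment met by an essential cycle $C$. Then $C$ has a dart with label $0$ on $S$, and $C$ is not strictly monotone.*

*Proof.* Take a descending path as above, and stop it at its first vertex $v$ on $C$, which lies on $S$. If $C=S$, extending the path along $C$ shows that $C$ is horizontal.

Otherwise, let $Z$ be the maximal subpath of $C$ in $S$ that contains $v$. Let $d^-$ and $d^+$ be the darts of $C$ before and after $Z$. By the choice of $S$, the cycle uses no incoming edge of $S$. Thus $d^-$ points up and $d^+$ points down.

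Extend the path along $Z$, either forwards into $d^+$ or backwards into $\overline{d^-}$. Both extensions are descending access paths of value $1$. Hence $\ell_C(d^+)=1$ and $\ell_C(d^-)=-1$. It follows that $Z$ has at least one dart and that its darts have label $0$. ∎

**Lemma 8.** *Let $g$ be a regular face with a ceiling $c$ on a finished segment, and let $C$ be an essential cycle that avoids all finished segments. Then $g$ is exterior to $C$. If $d$ is a dart of $g$ and $\bar d$ lies on $C$, then*
$$\ell_C(\bar d)=\operatorname{rot}(g[c,d])-2 .$$

*Proof.* A descending path to the midpoint of $c$ through finished segments is disjoint from $C$. Hence $c$ and $g$ are exterior to $C$. The path enters $g$ by turning down, with value $1$. Now apply Lemma 3 with $x=0$. ∎

**Lemma 9.** *Let $S$ be the earliest finished segment that meets the boundary of a regular face $f$. Then $f$ has a ceiling on $S$ but no floor on $S$.*

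*Proof.* By the choice of $S$, no incoming edge of $S$ bounds $f$. If $S=K_o$, its floors belong to the outer face. Otherwise $S$ has an incoming edge. If $f$ had a floor on $S$, we could follow the upper side of $S$ from that floor to the nearest incoming edge, and this edge would bound $f$. So $f$ has no floor on $S$.

Consider a corner of $f$ at a vertex of $S$. Its two darts lie on different edges, since there are no leaves. Neither is a floor or lies on an incoming edge, and at most one lies on the edge leaving the vertex downwards. So one of them is a ceiling. ∎

We can now verify the invariants.

**Lemma 10.** *The sweep maintains* (I1) *and* (I2). *After each round, every regular face that meets a finished segment is a rectangle.*

*Proof.* Finishing a ready segment preserves (I2). By Lemma 9, a regular face is treated in the first round in which it meets a finished segment. At that time none of its floors lies on a finished segment. By Lemma 6(3), its chords are incoming only for unfinished segments, so (I2) is preserved. Lemma 6(4) gives the last statement.

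For (I1), suppose that inserting a chord $e$ into a valid representation creates a strictly monotone cycle $C$. Then $C$ uses $e$, and it avoids all finished segments by Lemma 7. The chord of a middle corner ends on a finished segment, so $e$ belongs to a low or a high corner.

Assume that the corner is low. Let $g$ be the new main face and $g'$ the cut-off face. By Lemma 8, $g$ is exterior to $C$, so $g'$ is interior to $C$. By Lemmas 8 and 6(1), the label of $e$ on $C$ is at most $1-2<0$. Thus $C$ is increasing.

Let $X$ consist of $g'$ and all faces exterior to $C$, and let $C'=\partial X$. Both sides of $e$ belong to $X$, so $C'$ does not use $e$. Hence $C'$ was present before the insertion. Its interior is contained in the interior of $C$. The finished segments lie strictly outside $C$, so $C'$ avoids them. The darts of $C'$ are of two kinds.

- A dart whose left face is exterior to $C$ is a dart of $C$. An access path for it with respect to $C$ is also one with respect to $C'$, so its label on $C'$ is non-positive.
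- A dart whose left face is $g'$ is the reverse of a dart that $e$ cuts off from the old main face. That dart has level at most $2$ by Lemma 6(1). Applying Lemma 8 before the insertion shows that the label is non-positive. It is $0$ only on a piece of the target.

The representation was valid before the insertion, so $C'$ is horizontal. A piece of the target is not a cycle, so $C'$ contains a dart of the first kind. Hence the horizontal cycle $C'$ meets the increasing cycle $C$, which contradicts (F3).

For a high corner, Lemma 6(2) shows in the same way that $C$ is decreasing and that all labels of $C'$ are non-negative. This leads to the same contradiction. ∎

It remains to show that the sweep does not get stuck.

**Lemma 11.** *If some segment is unfinished after a round, then some segment is ready.*

*Proof.* Suppose that no segment is ready. Call a vertical edge a *frontier edge* if its upper end is finished and its lower end is not. Frontier edges exist by connectivity and (I2).

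Let $a$ be a frontier edge. By Lemma 10, it lies on the left side of a rectangle $R$. By (I2), the top side of $R$ is finished and its bottom side is not. Also by (I2), the right side of $R$ contains exactly one frontier edge $a'$.

Let $W_a$ be the walk that starts at the lower end of $a$, goes down the left side of $R$, goes right along the bottom, and goes up to the lower end of $a'$. Its vertical parts may be empty. It avoids the finished segments and has $R$ on its left. Iterating $a\mapsto a'$ eventually repeats an edge, so some of these walks concatenate to a closed walk $W$.

*Case 1: $W$ has both upward and downward darts.* Then it contains an upward dart, followed by a possibly empty sequence $Z$ of right darts, followed by a downward dart.

The upward dart is the last dart of some $W_a$. Its head is an inner vertex of the right side of a rectangle, so it has no edge to the left. Similarly, the downward dart is the first dart of some $W_b$, and its tail has no edge to the right. Thus $Z$ is an entire segment, possibly a single vertex.

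This segment is composed of complete bottom sides of rectangles. Their inner vertices have no incoming edges. All its other vertices, including its two ends, are lower ends of frontier edges. Hence the segment is ready, a contradiction.

*Case 2: $W$ has no vertical darts.* Then it runs around a segment that is a cycle. This segment is ready for the same reason.

*Case 3: $W$ has vertical darts, and they all have the same direction.* Choose a directed cycle $C$ in $W$ that contains a vertical dart. It uses at most two directions, and these are consecutive. So it has rotation $0$ and is essential by (F1).

By Lemma 8, the rectangles on its left are exterior to it, so it is directed according to our convention. Measured from the top side of a rectangle, the right, bottom, and left sides have levels $1$, $2$, and $3$. Lemma 8 therefore gives the labels $-1$, $0$, and $1$ to the upward, right, and downward darts of $C$, respectively. Thus $C$ is strictly monotone, contradicting (I1). ∎

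**Proof of Proposition 1.** Correctness follows from Lemmas 10 and 11. There is one chord for each reflex corner of the preprocessed graph, so the graph keeps size $O(n)$. Each face is treated once, in time linear in its size.

Chords neither merge nor split segments. For each segment, we store the number of its incoming edges and the number of those that come from unfinished segments. We keep the ready segments in a doubly linked list. Inserting a chord causes a constant number of updates. Finishing a segment takes time proportional to its size, apart from the treatments. The total time is $O(n)$. ∎

### 6.3 Proof of the Main Theorem

**Proof of Theorem 2.** Run the sweep, and let $S_1,\dots,S_N$ be the segments in the order in which they were finished. Give $S_i$ the height $N+1-i$. By (I2), every vertical edge gets a positive length. The two vertical sides of each rectangle get equal lengths.

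For the horizontal lengths we use the flow network of [1]. Its nodes are the faces, and each horizontal edge gives an arc from the face above it to the face below it. Along an arc between two rectangles, the height of the top side strictly decreases. So the network is acyclic. Its only source is the outer face, and its only sink is the central face.

Choose one incoming arc at each node except the source, and one outgoing arc at each node except the sink. For every arc $a$, send one unit of flow from the source to $a$ along the chosen incoming arcs, then through $a$, and then to the sink along the chosen outgoing arcs. The chosen arcs form two trees, so the sum of these flows can be computed in $O(n)$ time by accumulating subtree totals.

The resulting flow is integral and positive on every arc. Its value $w$ is the number of horizontal edges. We use the flow on each arc as the length of the corresponding edge. By flow conservation, the top and bottom sides of each rectangle have equal lengths.

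Glue Euclidean rectangles of these dimensions according to the embedding. The angles at each vertex sum to $360^\circ$, so the result is a flat annulus with two straight boundary curves of length $w$. This is a right cylinder. One traversal of the graph computes the integer horizontal coordinates modulo $w$. We obtain a drawing on $N=O(n)$ circles and $w=O(n)$ spokes.

Deleting the added vertices and edges leaves a drawing of $\Gamma$. Lemma 7, applied to the original outer cycle, shows that one of its outermost edges has label $0$. Hence the drawing respects $e^\star$. ∎

**Remark.** Chang [3] requires $e^\star$ itself to lie on the outermost circle, which is possible only if its segment has no incoming edge. In that case, instead of adding a triangle, we close this segment to a horizontal cycle $K_o$ through the outer face, unless it already is a cycle. New essential cycles meet $K_o$, so validity is preserved by (F3). The same algorithm then places $e^\star$ on the outermost circle.

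## 7 Bend Minimization

We now prove Theorem 3. Membership in NP follows by guessing the angles and applying Theorems 1 and 2 together with (F4).

For hardness we reduce from Monotone SAT, which is NP-complete [6]. The input is a formula with variables $x_1,\dots,x_p$, where $p\ge3$, and with $q$ clauses. Each clause has only positive or only negative literals. A variable will be a rigid radial path that can be rotated by $90^\circ$. A clause will be a cycle that is strictly monotone exactly if the clause is false.

**Construction.** Start with nested cycles $K_0,\dots,K_{q+1}$, the *rings*, which are numbered from the outside and directed clockwise. Add $p$ radial *wires*, directed inwards. Wire $i$ meets $K_j$ in the vertex $u_{j,i}$, and wire indices are taken modulo $p$. The outer face lies outside $K_0$, and the central face lies inside $K_{q+1}$.

For $1\le j\le q$, let $(b_j,s_j)=(0,1)$ if clause $j$ is negative, and $(b_j,s_j)=(-1,-1)$ if it is positive. Let $\chi_{ji}=1$ if $x_i$ occurs in clause $j$, and $\chi_{ji}=0$ otherwise.

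We subdivide the rings and wires and give each edge an *intended value*, which depends on a truth assignment $\theta\in\{0,1\}^p$.

- The edges of $K_0$ and $K_{q+1}$ have value $0$.
- For $1\le j\le q$, the arc of $K_j$ from $u_{j,i}$ to $u_{j,i+1}$ has six edges. The first five have the values
$$\theta_i+(b_j,\; b_j+s_j,\; b_j,\; b_j-s_j\chi_{ji},\; b_j),$$
and the sixth has the value $\theta_{i+1}+b_j$.
- For $1\le j\le q+1$, the piece of wire $i$ from $u_{j-1,i}$ to $u_{j,i}$ has nine edges. The seven middle edges have the values
$$\theta_i+(1,0,-1,-2,-1,0,1).$$
The first edge has the value $\theta_i+b_{j-1}+1$, or $1$ if $j=1$. The last edge has the value $\theta_i+b_j+1$, or $1$ if $j=q+1$.

At each vertex $u_{j,i}$, the ring edges have the same value, and the wire edges have a value that is larger by one. We intend the ring and the wire to meet there at right angles. At a subdivision vertex, the *intended turn* is the value of the next edge minus that of the previous edge. It lies in $\{-1,0,1\}$ and is independent of $\theta$, with three exceptions.

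- At the first subdivision vertex of wire $i$, its *switch*, the intended turn is $\theta_i$.
- At the last subdivision vertex of wire $i$, it is $-\theta_i$.
- At the last subdivision vertex of the ring arc from $u_{j,i}$ to $u_{j,i+1}$, it is $\theta_{i+1}-\theta_i$.

The vertices of the last two kinds are *joints*, and they keep degree two. Each switch receives one leaf on the left of its wire, which restricts its turn to $\{0,1\}$. At every other subdivision vertex and every $u_{j,i}$, we attach a leaf in each direction that the intended angles leave unused. These vertices then have degree four, so the embedding forces their turns. The resulting plane graph $G$ has size $O(pq)$ and does not depend on $\theta$.

**Lemma 12.** *For every $\theta$, the intended turns define an ortho-radial representation $\Gamma_\theta$. With a reference edge on $K_0$, the labels of each ring are its intended values. The representation is valid if and only if $\theta$ satisfies the formula.*

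*Proof.* At a switch with turn $1$, either position of the leaf will do. Leaves do not change the rotation of a face. The outer and central faces have rotation $0$. Every other face has four right turns at vertices $u_{j,i}$, and the turns along its four sides telescope to $0$. So $\Gamma_\theta$ is a representation.

A path that follows $K_0$ and then a wire is an access path for any ring on which it ends. Hence the labels of the rings are the intended values.

The rings $K_0$ and $K_{q+1}$ are horizontal. The ring of a negative clause has the labels $\theta_i$, $\theta_i+1$, and $\theta_i-\chi_{ji}$. It always has a positive label, and it has a negative one exactly if some variable of the clause is false. The ring of a positive clause has the labels $\theta_i-1$, $\theta_i-2$, and $\theta_i-1+\chi_{ji}$. It always has a negative label, and it has a positive one exactly if some variable of the clause is true. Thus the ring of a clause is strictly monotone exactly if the clause is not satisfied.

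Let $C$ be any other essential cycle, and let $K_j$ be the outermost ring that it meets. Then $C$ leaves $K_j$ inwards along the piece of some wire $i$ from $u_{j,i}$ to $u_{j+1,i}$. Following $K_0$ and then wire $i$ gives access paths for the darts of this piece. Their labels include $\theta_i+1>0$ and $\theta_i-2<0$. So $C$ is not strictly monotone. ∎

**Proof of Theorem 3.** If the formula is satisfiable, then $G$ has a bend-free drawing by Lemma 12 and Theorem 2.

Conversely, take a bend-free drawing of $G$. By (F4), its representation is valid for some reference edge on the outer cycle $K_0$. Define $\theta_i\in\{0,1\}$ as the turn at the switch of wire $i$. All turns along rings and wires then equal the intended ones, except possibly at joints.

We show by induction on $j\le q$ that the joints of $K_j$ also have their intended turns. Consider the cycle formed by $K_{j-1}$, $K_j$, and the wires $i$ and $i+1$ around one face. By (F1), it has rotation $4$ both in the drawing and in $\Gamma_\theta$. By induction, all its turns agree in the two representations, except possibly the one at the joint of $K_j$. So this turn agrees as well.

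Consequently, the rings $K_1,\dots,K_q$ have the same labels as in $\Gamma_\theta$. None of them is strictly monotone, so $\theta$ satisfies the formula. This proves NP-completeness.

For the second statement, let $G$ have $n_0$ vertices, and nest $t=n_0^{\lceil1/\varepsilon\rceil}$ copies of $G$. Join the inward leaf at $u_{q+1,1}$ of each copy to the outward leaf at $u_{0,1}$ of the next copy by an edge.

If the formula is satisfiable, we draw the copies in disjoint annuli and rotate them so that the connecting edges are radial. This drawing has no bends. Otherwise, every drawing has a bend in each copy. The graph has $n=tn_0$ vertices, and $t\ge n^{1-\varepsilon}$. ∎

## 8 Conclusion

The metrics step for ortho-radial drawings takes linear time. This includes testing validity, choosing the reference edge, finding a strictly monotone cycle, and computing grid coordinates.

The shape step behaves differently from its orthogonal counterpart. Unless P = NP, the number of bends cannot be approximated within any factor, nor within an additive error of $n^{1-\varepsilon}$. For the same reason, the problem is not fixed-parameter tractable in the number of bends.

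Our reduction relies on vertices of degree four, and we do not know the complexity of bend minimization for plane graphs of maximum degree three. The extension to the torus proposed in [1] also remains open. Both of our algorithms start at the outer face, which has no counterpart there.
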